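\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=.9in]{geometry}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\EQ}{\mathbb E_{\mathbb Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\LN}{\bar{\mathbf L}^{(N)}}
\newcommand{\ind}{\mathbf 1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmq}{Remark}[section]
\newtheorem{examples}[rmq]{Examples}
\numberwithin{equation}{section}

\begin{document}
\title{Spatial coagulation through gelation:\\ localisation and the hydrodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
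We study the spatial coagulation process in which two clusters of masses $m,m'$ and positions $p,p'$ merge at rate $mm'\kappa(p,p')$ and are replaced by one cluster at their centre of mass. For every positive Lipschitz function $\kappa$ we prove a law of large numbers that holds for all times, across the gelation transition. The limit is the unique solution of a Flory equation in which the gel is a moving point and the sol--gel interaction is a nonlinear function of the conserved quantities. The main step is a localisation theorem, valid for every measurable kernel comparable to $mm'$: as the gelation time approaches, the large clusters concentrate at a single position. For Lipschitz $\kappa$ the gel is therefore born at one deterministic point, and the transition has the critical exponents of the Erd\H os--R\'enyi random graph. No linearity, positive definiteness or smallness of the kernel is assumed.
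\end{abstract}

\section{Introduction}
Aerosols, polymers and planetesimals grow by repeated pairwise merging. The standard stochastic description is the \emph{Marcus--Lushnikov process} \cite{Marcus,Lushnikov,Aldous}, whose hydrodynamic limit is Smoluchowski's equation. If the merging rate grows quickly with the masses, a cluster carrying a positive fraction of the total mass appears in finite time. This is \emph{gelation}. For rates of order $mm'$ the giant cluster, or \emph{gel}, goes on absorbing the finite clusters, or \emph{sol}, and the limit is described by the \emph{Flory equation} instead \cite{Norris,FG,FL}.

Norris's \emph{cluster coagulation model} \cite{Norris} lets the rates depend on further features of a cluster, such as its position. In this setting, laws of large numbers beyond gelation have been proved for eventually multiplicative kernels \cite{Norris}, for bilinear kernels \cite{HP}, and, by Andreis, Iyer and Magnanini \cite{AIM}, for eventually conservative kernels. Large-deviation bounds around the Flory equation of \cite{AIM} are given in \cite{SS}. These results share one structural hypothesis: the rate at which a large cluster absorbs a given small one is asymptotically \emph{additive} in the large cluster. It then does not matter how the gel is assembled, or where it is.

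This hypothesis fails in the most natural spatial model. Let two clusters merge at rate $mm'\kappa(p,p')$, and place the new cluster at their centre of mass. The continuous additive quantities are the linear functions of $(m,mp)$, so the hypothesis forces $\kappa$ to be affine in each position. This excludes every non-constant function of the distance $|p-p'|$. For general $\kappa$, the theory of \cite{Norris} stops when the second moment blows up. Andreis, K\"onig, Langhammer and Patterson \cite{AKLP} treat general placement rules by a Gibbsian method; they obtain convergence on a short time interval and leave the description of the gel open. Spatial systems with Mercer kernels are studied in \cite{KM}.

The obstacle lies at the gelation time itself. The evolution of the sol depends on \emph{where} the gel forms. If two regions could become critical together, microscopic fluctuations might decide between them, and there would be no law of large numbers. To exclude this one needs what is called \emph{localisation} in multi-component coagulation. It is known in the long-time limit for non-gelling kernels \cite{FLNV}, and at gelation for bilinear kernels \cite{HKS} and for certain rouleau models \cite{FK}. We prove it for all kernels comparable to $mm'$, and we deduce the hydrodynamic limit for all times.

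\subsection{Overview of the contribution}
\begin{enumerate}
\item Theorem~\ref{thm:lln} shows that a Flory equation with a moving gel has exactly one solution, and that the particle system converges to it for all times. The mass and the position of the largest cluster converge as well.
\item Theorem~\ref{thm:loc} shows that the large clusters localise as the gelation time approaches. It uses only upper and lower bounds on $\kappa$.
\item Theorem~\ref{thm:crit} identifies the critical behaviour. The gel is born at a point $P_*$ and its mass initially grows linearly. The critical mass distribution has a tail of exponent $1/2$.
\end{enumerate}

The new idea is in the proof of Theorem~\ref{thm:loc}. We follow a tagged unit of mass and bias its law by the size of its cluster at a time close to gelation. Positions are averaged on merging, so the tagged cluster can mix only a bounded amount with distant clusters. Avoiding such mixing costs entropy, and the bias supplies only a bounded amount of entropy for each doubling of the second moment. However, each doubling leaves behind a definite fraction of smaller clusters. These make the cost arbitrarily large, unless the tagged cluster sits at their barycentre.

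Several ingredients are borrowed. The tagged cluster is the process of \cite{DFT}, and size-biasing along a spine is classical \cite{LPP}. The dissipation of $\int m|p|^2$ as a mechanism for localisation comes from \cite{FLNV}. Laplace transforms and their characteristics are the usual tool for the kernel $mm'$; see \cite{NZ}. The estimate which shows that there is only one giant cluster follows \cite{FL}.

\subsection{Structure}
\begin{enumerate}
\item Section~\ref{sec:model} defines the model and lists the assumptions, and Section~\ref{sec:results} states the results.
\item Section~\ref{sec:moments} collects moment estimates, and Section~\ref{sec:loc} proves localisation.
\item Section~\ref{sec:through} carries localisation across the gelation time. Sections~\ref{sec:uniq}, \ref{sec:crit} and~\ref{sec:lln} deduce uniqueness, the critical behaviour and the law of large numbers.
\item The appendix records two standard tools.
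\end{enumerate}

\subsection{The model, terminology and global assumptions}\label{sec:model}
\subsubsection{Definition of the process}
Let $S\subset\R^d$ be compact and convex. After a change of scale its diameter is at most $1$. A \emph{cluster} is a point $x=(m,p)$ of $E:=[1,\infty)\times S$, and we put
\[
x\oplus x':=\Big(m+m',\ \frac{mp+m'p'}{m+m'}\Big).
\]
In the $N$th system, each pair of clusters $x,x'$ is replaced by $x\oplus x'$ at rate $mm'\kappa(x,x')/N$. If $x_i(t)$ are the clusters present at time $t$, we write $\LN_t:=N^{-1}\sum_i\delta_{x_i(t)}$. The dynamics conserve $\Phi(x):=(m,mp)$.

\subsubsection{Notation}
We allow $\kappa$ to depend on the masses too. Let $\bar E:=[1,\infty]\times S$, with the metric
\[
\varrho(x,x'):=|m^{-1/2}-m'^{-1/2}|+|p-p'|.
\]
A point $P\in S$ is identified with $(\infty,P)\in\bar E$, an infinite cluster located at $P$. We write $\ang{f,\mu}=\int f\,\dd\mu$, and $f\mu$ for the measure with density $f$. The \emph{gain term} $Q^+(\mu)$ is the measure given by
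\[
\ang{f,Q^+(\mu)}:=\tfrac12\iint f(x\oplus x')\,mm'\kappa(x,x')\,\mu(\dd x)\mu(\dd x').
\]

\subsubsection{Global assumptions}
\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item[(A1)] The function $\kappa$ on $\bar E\times\bar E$ is symmetric and measurable, and $0<\kappa_-\le\kappa\le\kappa_+<\infty$.
\item[(A2)] The measure $\mu_0$ on $E$ satisfies $\ang{m,\mu_0}=1$ and $\ang{m^5,\mu_0}<\infty$.
\item[(A3)] The function $\kappa$ is Lipschitz for $\varrho$.
\item[(A4)] The initial configurations are non-random, $\LN_0\to\mu_0$ weakly, and $\ang{m,\LN_0}\to1$.
\end{enumerate}
\end{assumption}
Random initial configurations for which the limits in (A4) hold in probability are covered by conditioning.

\section{Statements of main results}\label{sec:results}
\subsection{The Flory equation with a moving gel, and the law of large numbers}
\begin{defn}\label{def:sol}
A measurable family $(\mu_t)_{t\ge0}$ of measures on $E$ is a \emph{solution} with initial condition $\mu_0$ if the following hold.
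\begin{enumerate}
\item For every $t$ there are $G_t\ge0$ and $P_t\in S$ with
\begin{equation}\label{eq:gel}
G_t=\ang{m,\mu_0}-\ang{m,\mu_t},\qquad G_tP_t=\ang{mp,\mu_0}-\ang{mp,\mu_t}.
\end{equation}
\item With $\Lambda_t(x):=\int\kappa(x,x')\,m'\mu_t(\dd x')+G_t\,\kappa(x,P_t)$, we have, for all $f\in C_c(E)$ and $t\ge0$,
\begin{equation}\label{eq:flory}
\ang{f,\mu_t}=\ang{f,\mu_0}+\int_0^t\big(\ang{f,Q^+(\mu_s)}-\ang{fm\Lambda_s,\mu_s}\big)\,\dd s .
\end{equation}
\end{enumerate}
\end{defn}
Thus $G_t$ and $P_t$ are the mass and the position of the gel. When $G_t=0$ the choice of $P_t$ is immaterial.

\begin{thm}\label{thm:lln}
Assume {\rm(A1)--(A4)}.
\begin{enumerate}
\item There is exactly one solution $(\mu_t)_{t\ge0}$ with initial condition $\mu_0$.
\item We have $\LN_t\to\mu_t$ weakly, uniformly on bounded time intervals, in probability.
\item Let $N\ell^N_t$ and $P^N_t$ be the mass and the position of a largest cluster. For every $T<\infty$,
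\[
\sup_{t\le T}\big(|\ell^N_t-G_t|+|\ell^N_tP^N_t-G_tP_t|\big)\to0\quad\text{in probability.}
\]
\end{enumerate}
\end{thm}

\begin{rmq}
If $P\mapsto\kappa(x,P)$ is affine, the gel term is linear in $\mu_0-\mu_t$, and \eqref{eq:flory} is the multi-type Flory equation of \cite{AIM}. In general the gel term is a nonlinear function of the conserved quantities.
\end{rmq}

\begin{examples}
Theorem~\ref{thm:lln} applies in the following situations.
\begin{enumerate}
\item Spatial coagulation in which $\kappa$ is any positive Lipschitz function of $|p-p'|$, for instance $e^{-|p-p'|/\lambda}$ with $\lambda>0$ arbitrarily small.
\item Multi-component coagulation on $\{y\in[0,\infty)^{d}:\sum_iy_i\ge1\}$, with any symmetric kernel that is homogeneous of degree one in each argument, and is positive and Lipschitz on the unit simplex. Here $m=\sum_iy_i$ and $p=y/m$.
\item Momentum-conserving coagulation, where $p$ is a bounded velocity and, say, $\kappa=1+|p-p'|$.
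\end{enumerate}
\end{examples}

\subsection{Localisation at the gelation time}
For a solution $(\mu_t)$ we put
\[
M_j(t):=\ang{m^j,\mu_t},\qquad M:=M_2,\qquad t_g:=\sup\Big\{t:\sup_{s\le t}M(s)<\infty\Big\}.
\]
For $t<t_g$, let $\bar p(t):=\ang{m^2p,\mu_t}/M(t)$.

\begin{thm}\label{thm:loc}
Assume only {\rm(A1)} and {\rm(A2)}, and let $(\mu_t)$ be a solution. Then $0<t_g<\infty$, $G_t=0$ for $t<t_g$, and $G_t>0$ for $t>t_g$. Moreover, for $j=2,3,4$,
\begin{equation}\label{eq:loc}
\lim_{t\uparrow t_g}\ \frac1{M_j(t)}\int m^j\,|p-\bar p(t)|^2\,\mu_t(\dd x)=0 .
\end{equation}
\end{thm}

\subsection{The birth of the gel}
\begin{thm}\label{thm:crit}
Assume {\rm(A1)--(A3)}. The function $t\mapsto G_t$ is continuous, and there are $P_*\in S$ and $B\in(0,\infty)$ such that, with $\kappa_*:=\kappa(P_*,P_*)$, the following hold.
\begin{enumerate}
\item We have $\sup_{t<t_g}\ang{m^2|p-P_*|^2,\mu_t}<\infty$, and $P_t=P_*+O\big((t-t_g)^{1/2}\big)$ as $t\downarrow t_g$.
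\item As $t\uparrow t_g$, we have $M(t)\sim1/(\kappa_*(t_g-t))$ and $M_3(t)\sim BM(t)^3$.
\item As $t\downarrow t_g$ and $R\to\infty$ respectively,
\[
G_t\sim\frac{2\kappa_*}{B}\,(t-t_g),\qquad \ang{m\ind_{m>R},\mu_{t_g}}\sim\Big(\frac2{\pi BR}\Big)^{1/2}.
\]
\end{enumerate}
\end{thm}
For $\kappa\equiv1$ and unit initial masses we have $B=1$, and these are the classical formulae for the random graph.

\begin{rmq}
By uniqueness, every isometry that preserves $S$, $\kappa$ and $\mu_0$ fixes $P_*$. Suppose that the system starts from two clouds exchanged by a point reflection that preserves $S$ and $\kappa$. Then the gel is born midway between them, however weakly they interact.
\end{rmq}

\begin{rmq}
Positivity of $\kappa$ cannot simply be dropped: two clouds that never interact produce two gels. The averaging of positions is also essential to our proofs. We make no claim about placement rules that do not conserve the centre of mass, or about kernels of smaller order than $mm'$.
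\end{rmq}

\section{Proofs of main results}
In Sections~\ref{sec:moments}--\ref{sec:crit}, $(\mu_t)$ is an arbitrary solution. Assumption (A3) is first used in Section~\ref{sec:through}. The constants $c,C\in(0,\infty)$ may depend on $\kappa$ and on the solution, but not on $t$, $q$ or any other parameter.

\subsection{Moment estimates}\label{sec:moments}
We have $\kappa_-\le\Lambda_t\le\kappa_+$, so the loss rate is bounded on each set $\{m\le R\}$. Variation of constants gives
\begin{equation}\label{eq:mild}
\mu_t=e^{-m\int_0^t\Lambda_r\dd r}\mu_0+\int_0^te^{-m\int_s^t\Lambda_r\dd r}\,Q^+(\mu_s)\,\dd s .
\end{equation}
In particular $\mu_t\neq0$. For $q>0$ define
\begin{gather*}
u(t,q):=G_t+\ang{m(1-e^{-qm}),\mu_t}=1-\ang{me^{-qm},\mu_t},\\
\nu_t:=m^2\mu_t,\qquad\nu^q_t:=e^{-qm}\nu_t,\qquad M^q_j(t):=\ang{m^je^{-qm},\mu_t},\qquad M^q:=M_2^q,\\
\psi^q_t(x):=\int\kappa(x,x')\,m'(1-e^{-qm'})\,\mu_t(\dd x')+G_t\,\kappa(x,P_t).
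\end{gather*}
The function $u(t,\cdot)$ is concave and increases from $G_t$ to $1$. We have $\partial_qu=M^q$, $\partial_qM^q=-M^q_3$ and $\kappa_-u\le\psi^q\le\kappa_+u$.

Let $F$ be a polynomial in $(m,mp)$. By dominated convergence, \eqref{eq:flory} extends to $f=Fe^{-qm}$. Hence $\ang{Fe^{-qm},\mu_t}$ is Lipschitz in $t$, and almost everywhere
\begin{multline}\label{eq:id}
\frac{\dd}{\dd t}\ang{Fe^{-qm},\mu_t}=\tfrac12\iint\big[F(x\oplus x')-F(x)-F(x')\big]e^{-q(m+m')}mm'\kappa\,\dd\mu_t\dd\mu_t\\-\ang{mFe^{-qm}\psi^q_t,\mu_t}.
\end{multline}
Taking $F=m$ and $F=m^2$ gives
\begin{gather}
\partial_tu=\ang{\psi^q,\nu^q}\in[\kappa_-uM^q,\ \kappa_+uM^q],\label{eq:u}\\
\partial_tM^q=\iint\kappa\,\dd\nu^q\dd\nu^q-\ang{m\psi^q,\nu^q}\in[-\kappa_+uM_3^q,\ \kappa_+(M^q)^2].\label{eq:Mq}
\end{gather}
So $u$ and $G$ are non-decreasing in time, and for $s\le t$,
\begin{equation}\label{eq:ric}
1/M^q(s)\le1/M^q(t)+\kappa_+(t-s).
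\end{equation}

\begin{lemma}\label{lem:mom}
We have $0<t_g<\infty$. For $t<t_g$ we have $G_t=0$ and
\begin{equation}\label{eq:Mbounds}
\kappa_-(t_g-t)\le\frac1{M(t)}\le\kappa_+(t_g-t),\qquad\log M_5(t)\le C\Big(1+\int_0^tM\Big).
\end{equation}
On $[0,t_g)$ we also have
\begin{equation}\label{eq:moments}
\dot M=\iint\kappa\,\dd\nu\dd\nu,\qquad\dot M_3=3\iint m\kappa\,\dd\nu\dd\nu,\qquad\dot M_4=\iint(4m^2+3mm')\kappa\,\dd\nu\dd\nu .
\end{equation}
For $0<h\le1$ we have $G_{t_g+h}\ge ch^C$ and $\int_{t_g+h}^\infty M\le C(1+|\log h|)$. Consequently
\begin{equation}\label{eq:integrable}
\int_{t_g}^{t_g+1}\big(M(t)^{1/2}+(t-t_g)^{1/2}M(t)\big)\,\dd t<\infty .
\end{equation}
\end{lemma}
\begin{proof}
Letting $q\to0$ in \eqref{eq:ric} shows that $t_g>0$ and that $1/M(t)\le\kappa_+(t_g-t)$. By \eqref{eq:id}, $\partial_tM^q_5\le CM^q_5M^q$, which gives the bound on $M_5$. By \eqref{eq:u}, $u(t,q)\le u(0,q)\exp(\kappa_+\int_0^tM)$, so $G_t=0$ for $t<t_g$. For $F=m^j$ with $j\le4$, the last term of \eqref{eq:id} is at most $\kappa_+uM_5$, which vanishes as $q\to0$. This proves \eqref{eq:moments}. Then $\dot M\ge\kappa_-M^2$, which gives $t_g<\infty$ and the remaining bound in \eqref{eq:Mbounds}. It also gives $\int_0^tM\le C\log M(t)$, so $M_3\le CM^C$.

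Given $h\le1$, choose $s<t_g$ with $2/(\kappa_-h)\le M(s)\le C/h$. Put $q=M(s)/M_3(s)$ and $g=qM(s)/2$. Then $u(s,q)\ge qM(s)-q^2M_3(s)/2=g$. Along the line $q(\tau)=q-\kappa_-g(\tau-s)$, \eqref{eq:u} gives
\[
\frac{\dd}{\dd\tau}u(\tau,q(\tau))\ge\kappa_-(u-g)M^{q(\tau)}.
\]
So $u\ge g$ along the line until it reaches $0$, at time $s+2/(\kappa_-M(s))\le t_g+h$. Since $u$ is monotone in time, $G_{t_g+h}\ge g\ge ch^C$.

Next, $\partial_t\log u\ge\kappa_-M^q$ and $u\le1$, so $\kappa_-\int_{t_g+h}^\infty M\le\log(1/G_{t_g+h})$. Finally, \eqref{eq:integrable} follows by summing over the intervals $t-t_g\in[2^{-i-1},2^{-i}]$, using the Cauchy--Schwarz inequality for the first term.
\end{proof}

The next lemma says that, on its way to large sizes, a definite fraction of the mass is left behind at every scale.

\begin{lemma}\label{lem:behind}
There is $\beta>0$ such that, if $s<t_g$, $L\ge1$ and $Lq\le s\,u(s,q)$, then
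\[
u(s,Lq)\ge\tfrac12L^\beta\,u(s,q).
\]
\end{lemma}
\begin{proof}
Put $C_1:=1+2\kappa_+$ and $\delta:=e^{-2C_1/\kappa_-}/(4C_1)$. We first show that
\begin{equation}\label{eq:step}
q\le s\,u(s,q)\quad\Longrightarrow\quad u(s,C_1q)\ge(1+\delta)\,u(s,q/2).
\end{equation}
Let $g:=u(s,q)$ and $s':=s-q/g\ge0$. We may assume $u(s,C_1q)\le2g$. Consider the line $q(\tau):=q+2\kappa_+g(s-\tau)$ for $\tau\in[s',s]$, which runs from $C_1q$ to $q$. By monotonicity, $u\le2g$ on this line. So, by \eqref{eq:u} and \eqref{eq:Mq}, $u$ is non-increasing and $M^{q(\tau)}(\tau)$ is non-decreasing along it. That is,
\[
u(s',C_1q)\ge g,\qquad M^q(s)\ge M^{C_1q}(s').
\]
By \eqref{eq:Mbounds}, $M(s')\le g/(\kappa_-q)$. With $R:=2/(\kappa_-q)$ we get
\[
g\le u(s',C_1q)\le C_1q\,\nu_{s'}(m\le R)+M(s')/R\le C_1q\,\nu_{s'}(m\le R)+g/2 .
\]
Hence $M^q(s)\ge e^{-C_1qR}\nu_{s'}(m\le R)\ge2\delta g/q$. By concavity, $u(s,q)-u(s,q/2)\ge\delta g$, and \eqref{eq:step} follows.

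Under the hypothesis of the lemma, \eqref{eq:step} applies at each of the points $2(2C_1)^iq$ with $i\ge0$ and $(2C_1)^{i+1}\le L$. This gives the result with $\beta=\log(1+\delta)/\log(2C_1)$.
\end{proof}

\subsection{Localisation: proof of Theorem~\ref{thm:loc}}\label{sec:loc}
By Lemma~\ref{lem:mom}, only \eqref{eq:loc} remains to be proved. Fix $t<t_g$ and put $n(t):=\int_0^tM$. By \eqref{eq:Mbounds}, $n(t)\to\infty$ as $t\uparrow t_g$.

\subsubsection{The size-biased tagged cluster}
Under $\mathbb P$, let $X_s=(m_s,p_s)$, $s\le t$, be the Markov process with initial law $m\mu_0$ that jumps from $x$ to $x\oplus x'$ at rate $mm'\kappa(x,x')\mu_s(\dd x')$. On each set $\{m\le R\}$ its forward equation is a closed linear equation with bounded coefficients. By \eqref{eq:flory}, $m\mu_s$ solves the same equation. So $X_s$ has law $m\mu_s$, and in particular the process does not explode. Define
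\[
\dd\mathbb Q:=w(X_t)\,\dd\mathbb P,\qquad w(x):=\frac13\sum_{j=2}^4\frac{m^{j-1}}{M_j(t)} .
\]
Under $\mathbb Q$, the law of $X_t$ is $\frac13\sum_jm^j\mu_t/M_j(t)$. It therefore suffices to show that the variance $\sigma^2(t)$ of $p_t$ under $\mathbb Q$ tends to $0$ as $t\uparrow t_g$.

For a function $b(s,x,x')$, write $\Sigma b$ for its sum over the jumps in $[0,t]$. Here $s$ is the time of the jump, $x=X_{s-}$, and $x'$ is the cluster absorbed. There are at most $m_t$ jumps, and $\EQ m_t\le M_5(t)<\infty$. Also $w\le m^3$, so Jensen's inequality and \eqref{eq:Mbounds} give $\EQ\log w(X_t)\le C(1+n(t))$. Lemma~\ref{lem:entropy} now shows that, for bounded $b$,
\begin{equation}\label{eq:ent}
\EQ\Sigma b\le C(1+n(t))+\EQ\int_0^t\!\!\int\big(e^{b(s,X_s,x')}-1\big)\,m_sm'\kappa(X_s,x')\,\mu_s(\dd x')\,\dd s .
\end{equation}

Let $w_s(x):=\mathbb E[w(X_t)\mid X_s=x]$. By the Markov property, for $b\ge0$,
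\[
\EQ\Sigma b=\int_0^t\!\!\iint b(s,x,x')\,m\cdot\big[w_s(x\oplus x')\,mm'\kappa(x,x')\big]\,\mu_s(\dd x)\mu_s(\dd x')\,\dd s .
\]
The bracket is symmetric in $x$ and $x'$. Hence
\begin{equation}\label{eq:sym}
\EQ\Sigma\,b(s,x,x')=\EQ\Sigma\,\frac{m'}m\,b(s,x',x).
\end{equation}
This extends to bounded $b$ of either sign.

Apply \eqref{eq:sym} to the jumps of $|p_\tau-z|^2$ during $(s,t]$, for a fixed $z\in S$. If $p''$ is the position of $x\oplus x'$, then
\[
(m+m')|p''-z|^2-m|p-z|^2-m'|p'-z|^2=-m\,a(x,x'),\qquad a(x,x'):=\frac{m'}{m+m'}|p-p'|^2 .
\]
It follows that $\EQ|p_s-z|^2-\EQ|p_t-z|^2=\frac12\EQ\Sigma\,a\ind_{(s,t]}$. Since $S$ has diameter at most $1$, we obtain
\begin{equation}\label{eq:mix}
\EQ\Sigma a\le2,\qquad\EQ|p_s-z|^2\ge\sigma^2(t)\quad\text{for all }s\le t,\ z\in S.
\end{equation}

\subsubsection{Two estimates on the tagged cluster}
For $R>0$ let
\[
r_s(R):=R\,u(s,1/R)=\int Rm'(1-e^{-m'/R})\,\mu_s(\dd x').
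\]
This is the order of the rate at which a cluster of mass $R$ changes appreciably. The function $r_s$ increases continuously from $0$ to $M(s)$, while $r_s(R)/R$ decreases. Since $\nu_s(m'\le R)\le2r_s(R)$, we have
\begin{equation}\label{eq:small}
\nu_s\{x':r_s(m')\le y\}\le2y\qquad\text{for all }y>0 .
\end{equation}
Fix $0<\eps\le\kappa_-/(2\kappa_+)$, and define $R(s)$ by $r_s(R(s))=\eps M(s)$. The first claim says that the tagged cluster is rarely smaller than $R(s)$.

\begin{clm}\label{clm:1}
For every $A\ge1$,
\[
\int_0^tM(s)\,\mathbb Q\big(m_s<R(s)\big)\,\dd s\le C\Big(1+\frac{n(t)}A+\eps e^{2A}n(t)\Big).
\]
\end{clm}
\begin{proof}
Let $k_s(m):=\log_+\big(\eps M(s)/r_s(m)\big)$, which is positive exactly when $m<R(s)$. For $m_1\le m_2$ we have $0\le k_s(m_1)-k_s(m_2)\le\log(m_2/m_1)$. By \eqref{eq:small} and the layer-cake formula,
\begin{equation}\label{eq:kint}
\ang{\ind_{k_s>0}+k_s,\nu_s}\le4\eps M(s).
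\end{equation}
By \eqref{eq:u} and $M^q\le u/q$, we have $\partial_s\log r_s(m)\le\kappa_+r_s(m)$. Also $\dot M\ge\kappa_-M^2$. Hence $\partial_sk_s(m)\ge\frac12\kappa_-M(s)$ wherever $k_s(m)>0$. Following $k_s(m_s)$ along the path, we get
\[
\frac{\kappa_-}2\int_0^tM(s)\ind_{m_s<R(s)}\,\dd s\le k_t(m_t)+\Sigma\big[k_s(m)-k_s(m+m')\big].
\]
The function $k_t$ is non-increasing, and the $\mathbb Q$-law of $m_t$ stochastically dominates the law of $m$ under $\nu_t/M(t)$. So $\EQ k_t(m_t)\le4\eps$ by \eqref{eq:kint}.

We apply \eqref{eq:sym} to the jumps with $m'>m$. The expectation of the last sum is then at most $\EQ\Sigma b$, where
\[
b:=\ind_{m'\le m}\Big[k_s(m)-k_s(m+m')+\frac{m'}m\big(k_s(m')-k_s(m+m')\big)\Big].
\]
The properties of $k_s$ give
\[
0\le b\le2,\qquad b\le\frac{m'}m\big(\ind_{k_s(m')>0}+k_s(m')\big).
\]
In particular $e^{Ab}-1\le e^{2A}b$. Using \eqref{eq:ent} for $Ab$, together with \eqref{eq:kint}, we find
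\[
A\,\EQ\Sigma b\le C(1+n(t))+4\kappa_+\eps e^{2A}n(t),
\]
which proves the claim.
\end{proof}

The second claim says that, when the tagged cluster is not small, it is usually near a deterministic point.

\begin{clm}\label{clm:2}
For every $L\ge1$ there are $s_0=s_0(\eps,L)<t_g$ and non-random points $z(s)\in S$ such that, for $t>s_0$,
\[
\int_{s_0}^tM(s)\,\EQ\big[|p_s-z(s)|^2;\ m_s\ge R(s)\big]\,\dd s\le C\,\frac{L+n(t)}{\eps L^\beta}.
\]
\end{clm}
\begin{proof}
Apply \eqref{eq:ent} with $b=-La$ and use \eqref{eq:mix}. This gives
\begin{equation}\label{eq:cost}
\EQ\int_0^t\!\!\int m_s\big(1-e^{-La(X_s,x')}\big)\,m'\mu_s(\dd x')\,\dd s\le C(L+n(t)).
\end{equation}
For $y\in[0,1]$ and $\theta\ge0$ we have $1-e^{-y\theta}\ge y\theta/(1+\theta)$. Hence, for $m\ge R$,
\[
m\big(1-e^{-La(x,x')}\big)\ge\frac12\,\frac{mLm'}{m+Lm'}\,|p-p'|^2\ge\frac R4\big(1-e^{-Lm'/R}\big)|p-p'|^2 .
\]
Let $z(s)$ be the mean position under the measure $m'(1-e^{-Lm'/R(s)})\mu_s(\dd x')$, whose total mass is $u(s,L/R(s))$. By Jensen's inequality, on $\{m_s\ge R(s)\}$ the inner integral in \eqref{eq:cost} is at least
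\[
\tfrac14R(s)\,u\big(s,L/R(s)\big)\,|p_s-z(s)|^2 .
\]
For $q=1/R(s)$, the hypothesis of Lemma~\ref{lem:behind} reads $L\le\eps sM(s)$. This holds for all $s$ beyond some $s_0<t_g$. For such $s$, the lemma gives $R(s)u(s,L/R(s))\ge\frac12L^\beta\eps M(s)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
We use \eqref{eq:mix} with $z=z(s)$ and add the two claims. Since $|p_s-z(s)|\le1$, this gives
\[
\sigma^2(t)\big(n(t)-n(s_0)\big)\le C\Big(1+\frac{n(t)}A+\eps e^{2A}n(t)+\frac{L+n(t)}{\eps L^\beta}\Big).
\]
Therefore
\[
\limsup_{t\uparrow t_g}\sigma^2(t)\le C\Big(\frac1A+\eps e^{2A}+\frac1{\eps L^\beta}\Big).
\]
Let $L\to\infty$, then $\eps\to0$, and then $A\to\infty$.
\end{proof}

\subsection{Localisation across the gelation time}\label{sec:through}
From now on we assume (A3). We make \eqref{eq:loc} quantitative and extend it beyond $t_g$.

\begin{prop}\label{prop:through}
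There are $P_*\in S$ and an interval $I$ containing $t_g$ in its interior such that, for $t\in I$ and $q>0$,
\begin{equation}\label{eq:key}
\ang{\varrho(\cdot,P_*),\nu^q_t}\le C\big(|t-t_g|^{1/2}M^q(t)+M^q(t)^{1/2}\big).
\end{equation}
Moreover, for $t\in I$,
\begin{align}
\ang{\varrho(\cdot,P_*)^2,\nu_t}&\le C&&\text{if }t<t_g,\label{eq:before}\\
|P_t-P_*|&\le C(t-t_g)^{1/2}&&\text{if }t>t_g.\label{eq:after}
\end{align}
\end{prop}
\begin{proof}
Let $\bar p^q(t)$ be the mean position under $\nu^q_t$, and put
\[
v:=p-\bar p^q,\qquad W^q:=1+\ang{|v|^2,\nu^q},\qquad D^q:=\ang{m|v|^2\psi^q,\nu^q}.
\]
Then $\ang{v,\nu^q}=0$. Since $\ang{m,\mu_t}\le1$, we also have $\ang{\varrho(\cdot,\bar p^q)^2,\nu^q}\le2W^q$. Apply \eqref{eq:id} to $F=m^2|p-z|^2$ and to $F=m^2(p-z)$, and evaluate at $z=\bar p^q(t)$. This gives
\begin{gather}
\partial_tW^q=\iint\kappa\;v\cdot v'\,\dd\nu^q\dd\nu^q-D^q,\label{eq:W}\\
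M^q\,\partial_t\bar p^q=\iint\kappa\,v\,\dd\nu^q\dd\nu^q-\ang{mv\psi^q,\nu^q}.\label{eq:p}
\end{gather}

\emph{Step 1: the variance stays bounded.} Write $z=\bar p^q$. Because $v$ is centred, we may replace $\kappa$ in \eqref{eq:W} by
\[
\kappa(x,x')-\kappa(x,z)-\kappa(z,x')+\kappa(z,z).
\]
By (A3), this is at most $C\varrho(x,z)^{1/2}\varrho(x',z)^{1/2}$ in absolute value. H\"older's inequality then gives
\begin{equation}\label{eq:Wric}
\partial_tW^q+D^q\le C\ang{\varrho(\cdot,z)^{3/2},\nu^q}^2\le C_2\,(W^q)^{3/2}M^{1/2}.
\end{equation}
So $\partial_t(W^q)^{-1/2}\ge-C_2M^{1/2}$.

For $s<t_g$ let $V(s):=\ang{|p-\bar p(s)|^2,\nu_s}$, so that $W^q(s)\le1+V(s)$. Theorem~\ref{thm:loc} says that $1+V(s)=o(M(s))$. On the other hand, $\int_s^{t_g}M^{1/2}\le CM(s)^{-1/2}$ by \eqref{eq:Mbounds}. Hence we can fix $s_1<t_g$, and then $h_1\in(0,1]$ by \eqref{eq:integrable}, such that
\[
(1+V(s_1))^{-1/2}>C_2\int_{s_1}^{t_g+h_1}M^{1/2}.
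\]
Put $I:=[s_1,t_g+h_1]$. Then, uniformly in $q$,
\begin{equation}\label{eq:Wbdd}
\sup_IW^q\le C,\qquad\int_ID^q\le C,
\end{equation}
where the second bound follows from the first and \eqref{eq:Wric}. Letting $q\to0$, we see that $V$ is bounded on $[s_1,t_g)$.

\emph{Step 2: the mean moves slowly.} In the first term of \eqref{eq:p} we may replace $\kappa$ by $\kappa(x,x')-\kappa(z,x')$, so this term is $O(W^qM^q)$. The second term is at most $(D^q)^{1/2}\ang{m\psi^q,\nu^q}^{1/2}$. By \eqref{eq:Mq}, for $s\le t$,
\[
\int_s^t\frac{\ang{m\psi^q,\nu^q}}{(M^q)^2}\le\frac1{M^q(t)}+\kappa_+(t-s).
\]
With \eqref{eq:Wbdd} and the Cauchy--Schwarz inequality, we get, for $s\le t$ in $I$,
\begin{equation}\label{eq:pmove}
|\bar p^q(t)-\bar p^q(s)|\le C\big(t-s+1/M^q(t)\big)^{1/2}.
\end{equation}
Take $t<t_g$ and let $q\to0$. We find that $P_*:=\lim_{s\uparrow t_g}\bar p(s)$ exists, and that $|\bar p(s)-P_*|\le C(t_g-s)^{1/2}$. Together with the bound on $V$ and \eqref{eq:Mbounds}, this proves \eqref{eq:before}.

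For $s<t_g$ we have $\nu^q_s\le\nu_s$, and so $|\bar p^q(s)-\bar p(s)|^2\le V(s)/M^q(s)$. Combine this with \eqref{eq:ric} and \eqref{eq:pmove}, taking $s=t$ if $t<t_g$ and letting $s\uparrow t_g$ otherwise. The result is
\[
|\bar p^q(t)-P_*|\le C\big(|t-t_g|+1/M^q(t)\big)^{1/2},\qquad t\in I .
\]
Since $\ang{\varrho(\cdot,\bar p^q),\nu^q}\le(2W^qM^q)^{1/2}$, we obtain \eqref{eq:key}.

\emph{Step 3: the position of the gel.} Let
\[
Y^q(t):=\ang{m(p-P_*),\mu_0}-\ang{m(p-P_*)e^{-qm},\mu_t}.
\]
By \eqref{eq:gel}, $Y^q(t)\to G_t(P_t-P_*)$ as $q\to0$. By \eqref{eq:id}, $\partial_tY^q=\ang{(p-P_*)\psi^q,\nu^q}$. Let $s<t_g<t$ lie in $I$. By \eqref{eq:u}, $\int_s^tuM^q\le u(t,q)/\kappa_-$. So \eqref{eq:key} and the Cauchy--Schwarz inequality give
\[
|Y^q(t)-Y^q(s)|\le C\int_s^tu\,\big((t-s)^{1/2}M^q+(M^q)^{1/2}\big)\le C\,u(t,q)\,(t-s)^{1/2}.
\]
Let $q\to0$, recall that $G_s=0$, and let $s\uparrow t_g$. Dividing by $G_t>0$ gives \eqref{eq:after}.
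\end{proof}

\subsection{Uniqueness}\label{sec:uniq}
\begin{prop}\label{prop:uniq}
Under {\rm(A1)--(A3)} there is at most one solution with initial condition $\mu_0$.
\end{prop}
\begin{proof}
Let $\mu$ and $\tilde\mu$ be solutions, and put $\omega(t):=\int_0^t\|\Lambda_s-\tilde\Lambda_s\|_\infty\,\dd s$. We claim that $\mu_t\le e^{m\omega(t)}\tilde\mu_t$ for all $t$. Suppose that this holds on $\{m<j\}$, as it does trivially for $j=1$. Masses add and are at least $1$, so $Q^+(\mu_s)\le e^{m\omega(s)}Q^+(\tilde\mu_s)$ on $\{m<j+1\}$. Then \eqref{eq:mild} gives the claim on $\{m<j+1\}$. By symmetry,
\begin{equation}\label{eq:tv}
|\mu_t-\tilde\mu_t|\le\omega(t)\,m\,(\mu_t+\tilde\mu_t).
\end{equation}
In both solutions the sol and the gel together have mass $1$. Subtracting $\kappa(x,P_t)$ therefore gives
\[
\Lambda_t(x)-\tilde\Lambda_t(x)=\int\big[\kappa(x,x')-\kappa(x,P_t)\big]m'(\mu_t-\tilde\mu_t)(\dd x')-\tilde G_t\big[\kappa(x,\tilde P_t)-\kappa(x,P_t)\big].
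\]
By \eqref{eq:gel}, $\tilde G_t(\tilde P_t-P_t)=\ang{m(p-P_t),\mu_t-\tilde\mu_t}$. So (A3) and \eqref{eq:tv} yield
\[
\dot\omega(t)\le C\gamma(t)\,\omega(t),\qquad\gamma(t):=\ang{\varrho(\cdot,P_t),\nu_t+\tilde\nu_t}\le2\big(M(t)+\tilde M(t)\big).
\]
By Gronwall's lemma, the solutions agree as long as both second moments stay bounded. Hence they have the same $t_g$ and the same $P_*$, and $\omega(t_g)=0$.

For $t$ slightly larger than $t_g$, we use \eqref{eq:after}, and \eqref{eq:key} with $q\to0$ for both solutions. They give
\[
\gamma(t)\le C\big((t-t_g)^{1/2}(M+\tilde M)+M^{1/2}+\tilde M^{1/2}\big).
\]
This is integrable near $t_g$ by \eqref{eq:integrable}. Further from $t_g$, the function $\gamma$ is integrable by Lemma~\ref{lem:mom}. Gronwall's lemma gives $\omega\equiv0$, and \eqref{eq:tv} gives $\mu=\tilde\mu$.
\end{proof}

\subsection{Critical behaviour: proof of Theorem~\ref{thm:crit}}\label{sec:crit}
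Item~1 is contained in Proposition~\ref{prop:through}.

\begin{proof}[Proof of Item 2]
By \eqref{eq:before} and \eqref{eq:moments}, $\dot M=(\kappa_*+O(M^{-1/2}))M^2$. Hence
\begin{equation}\label{eq:Masym}
1/M(t_g-h)=\kappa_*h+O(h^{3/2}).
\end{equation}
For $j=3,4$, the probability measure $m^j\mu_t/M_j$ converges to the point mass at $P_*$ in $\bar E$. For the position this is Theorem~\ref{thm:loc}. For the mass it follows by stochastic domination from the case $j=2$. So \eqref{eq:moments} gives
\[
\frac{\dd M_3}{\dd M}=(3+o(1))\frac{M_3}M,\qquad\frac{\dd M_4}{\dd M}\le(4+o(1))\frac{M_4}M+C\frac{M_3^2}{M^2}.
\]
Thus $M_3=M^{3+o(1)}$ and $M_4\le M^{5+o(1)}$. By \eqref{eq:before} and the Cauchy--Schwarz inequality,
\[
\ang{m\,\varrho(\cdot,P_*),\nu_t}\le CM_4^{1/2}\le M_3\,M^{-1/2+o(1)}.
\]
Returning to \eqref{eq:moments}, we get $|\frac{\dd}{\dd t}\log(M_3/M^3)|\le M^{1/2+o(1)}$. This is integrable up to $t_g$, so $M_3/M^3$ has a limit $B\in(0,\infty)$.
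\end{proof}

\begin{proof}[Proof of Item 3 and of continuity]
For small $g>0$, put
\[
h:=g^{4/5},\qquad s:=t_g-h,\qquad\tau_g:=\inf\{t:G_t\ge g\}\ge t_g .
\]
For $t<\tau_g$, define $q_g(t)>0$ by $u(t,q_g(t))=g$. At time $s$ we have $u=qM-\frac12q^2M_3+O(q^3M_4)$. In particular $q_g(s)\le2g/M(s)$ and $q_{2g}(s)\le4g/M(s)$. Inverting the expansion and using \eqref{eq:Masym}, we get
\begin{equation}\label{eq:qs}
\frac{q_g(s)}g=\frac1M+(1+o(1))\frac{gM_3}{2M^3}+O\big(g^2M^{1+o(1)}\big)=\kappa_*h+\frac{Bg}2+o(g).
\end{equation}
By \eqref{eq:u}, $\dot q_g=-g\bar\kappa$, where
\[
\bar\kappa(t):=\frac{\ang{\psi^q,\nu^q}}{uM^q}\bigg|_{q=q_g(t)}\in[\kappa_-,\kappa_+].
\]
Hence $\tau_g-s\le Ch$. Also $q_g(t)\to0$ as $t\uparrow\tau_g$. Otherwise there would be $q>0$ with $u(\tau_g,q)<g$, and continuity of $u$ in time would give $G_t<g$ for some $t>\tau_g$.

Let $s\le t<\tau_g$ and $0<y\le q=q_g(t)$. Since $u(t,q_{2g}(s))\ge2g$, concavity gives
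\[
M^y(t)\ge M^q(t)\ge g/q_{2g}(s)\ge c/h .
\]
The quantity $\bar\kappa(t)$ is the average of $\kappa$ with respect to the product of the probability measures
\[
\frac{\nu^q_t}{M^q}\qquad\text{and}\qquad\frac1u\Big(\int_0^q\nu_t^y\,\dd y+G_t\delta_{P_t}\Big).
\]
So \eqref{eq:key} and \eqref{eq:after} give $\bar\kappa(t)=\kappa_*+O(h^{1/2})$ for $t\ne t_g$. As $h^{3/2}=o(g)$, integration yields
\begin{equation}\label{eq:qt}
q_g(t)/g=\kappa_*(\tau_g-t)+o(g),\qquad s\le t<\tau_g .
\end{equation}
Comparing this at $t=s$ with \eqref{eq:qs}, we obtain $\tau_g-t_g\sim Bg/(2\kappa_*)$. Hence $G_{t_g}=0$ and $G_t\sim2\kappa_*(t-t_g)/B$ as $t\downarrow t_g$.

Now \eqref{eq:qt} at $t=t_g$ gives $q_g(t_g)\sim Bg^2/2$, that is, $u(t_g,q)\sim(2q/B)^{1/2}$ as $q\to0$. Since
\[
u(t_g,q)=q\int_0^\infty e^{-qR}\ang{m\ind_{m>R},\mu_{t_g}}\,\dd R,
\]
the tail asymptotics follow from Lemma~\ref{lem:tauber}.

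We have shown that $G$ is continuous on $[0,t_g)$ and at $t_g$. It is continuous on $(t_g,\infty)$ because $0\le\partial_tu\le\kappa_+M$, and $M$ is locally integrable there.
\end{proof}

\subsection{The law of large numbers: proof of Theorem~\ref{thm:lln}}\label{sec:lln}
\begin{proof}[Proof of Items 1 and 2]
\emph{Tightness.} For large $N$ the process takes values in $\{\mu:\ang{m,\mu}\le2\}$. This set is compact and metrisable for the weak topology, which agrees on it with the vague topology. Let $f\in C_c(E)$, and put $\Lambda^N_t(x):=\int\kappa(x,x')m'\LN_t(\dd x')$. The total jump rate is $O(N)$, and the jumps of $\ang{f,\LN_t}$ are $O(1/N)$. By Dynkin's formula and Doob's inequality,
\begin{equation}\label{eq:dynkin}
\ang{f,\LN_t}-\ang{f,\LN_0}-\int_0^t\big(\ang{f,Q^+(\LN_s)}-\ang{fm\Lambda^N_s,\LN_s}\big)\,\dd s=O(N^{-1/2})
\end{equation}
in $L^2$, uniformly on bounded time intervals. The diagonal terms, which the generator omits, contribute only $O(1/N)$. The integrand is bounded. Using a countable dense family of functions $f$ and the Arzel\`a--Ascoli theorem, we see that the laws of the processes are tight, and that every limit point $(\mu_t)$ has continuous paths.

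\emph{The large clusters act as one.} Let
\[
\Delta^N_R(t):=N^{-2}\sum_{i\ne j}m_im_j\ind\{m_i>R,\ m_j>R\}.
\]
Mergers between two clusters of mass greater than $R$ occur at rate at least $\kappa_-N\Delta^N_R/2$. Each of them lowers $\sum_i\min(m_i,R)$ by $R$. This sum never increases and is initially at most $2N$. Hence
\begin{equation}\label{eq:one}
\mathbb E\int_0^\infty\Delta^N_R(t)\,\dd t\le C/R .
\end{equation}
Let $\chi$ be continuous and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi_R:=\chi(m/R)$. By conservation of $\Phi$,
\[
\big(G^N_R,\,G^N_RP^N_R\big):=\ang{(1-\chi_R)\Phi,\LN_t}=\ang{\Phi,\LN_0}-\ang{\chi_R\Phi,\LN_t}.
\]
This vector lies in the closed cone $\mathcal C:=\{(g,gP):g\ge0,\ P\in S\}$. By the Cauchy--Schwarz inequality and the pairwise formula for a variance,
\[
\ang{m(1-\chi_R)\,|p-P^N_R|,\LN_t}^2\le\tfrac12\Delta^N_R(t).
\]
So by (A3), uniformly in $x$,
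\begin{equation}\label{eq:LambdaR}
\Lambda^N_t(x)=\int\kappa(x,x')\,m'\chi_R(x')\,\LN_t(\dd x')+G^N_R\,\kappa(x,P^N_R)+O\big(R^{-1/2}+\Delta^N_R(t)^{1/2}\big).
\end{equation}

\emph{Identification of the limit.} The map $(x,(g,gP))\mapsto g\kappa(x,P)$ is continuous on $E\times\mathcal C$, and $\ang{\Phi,\LN_0}\to\ang{\Phi,\mu_0}$ by (A4). We may therefore insert \eqref{eq:LambdaR} in \eqref{eq:dynkin} and let $N\to\infty$ along a convergent subsequence. By \eqref{eq:one}, the remaining error is $O(R^{-1/2})$ in expectation.

Now let $R\to\infty$. The vectors $\ang{\Phi,\mu_0}-\ang{\chi_R\Phi,\mu_t}\in\mathcal C$ converge to $\ang{\Phi,\mu_0-\mu_t}$, which therefore lies in $\mathcal C$. This is \eqref{eq:gel}, and bounded convergence gives \eqref{eq:flory}. So every limit point is almost surely a solution, and in particular a solution exists. It is unique by Proposition~\ref{prop:uniq}. The whole sequence thus converges in law to a deterministic continuous path, and hence locally uniformly in probability.
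\end{proof}

\begin{proof}[Proof of Item 3]
By Theorem~\ref{thm:crit} and Dini's theorem, $\ang{m(1-\chi_R),\mu_t}\to0$ uniformly on $[0,T]$ as $R\to\infty$. By Item~2, it follows that
\[
(G^N_R,G^N_RP^N_R)\to(G_t,G_tP_t)
\]
uniformly on $[0,T]$, in probability, as first $N\to\infty$ and then $R\to\infty$. We have
\[
\ell^N_t\le G^N_R+2R/N,\qquad(G^N_R-\ell^N_t)_+^2\le\Delta^N_R(t).
\]
With \eqref{eq:one}, this gives $\int_0^T|\ell^N_t-G_t|\,\dd t\to0$ in probability, for every $T$. Both functions are non-decreasing, $G$ is continuous and $G_0=0$, so the convergence is uniform on bounded intervals. Finally,
\[
|G^N_RP^N_R-\ell^N_tP^N_t|\le C\big(|G^N_R-\ell^N_t|+R/N\big),
\]
which gives the statement about positions.
\end{proof}

\appendix
\section{Two standard tools}
\begin{lemma}[Entropy inequality]\label{lem:entropy}
Let $X$ be a non-explosive jump process on $[0,t]$ under $\mathbb P$, whose jumps have marks $x'$ and intensity $\lambda_s(\dd x')\,\dd s$. Let $\dd\mathbb Q=w\,\dd\mathbb P$ be a probability measure with $w>0$. Suppose that the number of jumps and $\int_0^t\ang{1,\lambda_s}\,\dd s$ are $\mathbb Q$-integrable. Then, for every bounded predictable $b$,
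\[
\EQ\Sigma b\le\EQ\log w+\EQ\int_0^t\ang{e^b-1,\lambda_s}\,\dd s .
\]
\end{lemma}
\begin{proof}
The variable $Z:=\exp\big(\Sigma b-\int_0^t\ang{e^b-1,\lambda_s}\,\dd s\big)$ is the final value of a positive $\mathbb P$-local martingale started at $1$. By Jensen's inequality, $\EQ\log(Z/w)\le\log\mathbb E_{\mathbb P}Z\le0$.
\end{proof}
In Section~\ref{sec:loc} the total jump rate is at most $\kappa_+m_t$, so the integrability hypotheses hold.

\begin{lemma}[{Karamata's Tauberian theorem, \cite[Section XIII.5]{Feller}}]\label{lem:tauber}
Let $U\ge0$ be non-increasing on $(0,\infty)$, and let $A>0$. If $q\int_0^\infty e^{-qR}U(R)\,\dd R\sim Aq^{1/2}$ as $q\to0$, then $U(R)\sim A(\pi R)^{-1/2}$ as $R\to\infty$.
\end{lemma}

\end{document}
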